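# Longitudinal double spin asymmetry in diffractive $Q\bar Q$ leptoproduction at vanishing and finite $x_p$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The asymmetry $A_{ll}$ in diffractive $Q\bar Q$ production contains a term that is not suppressed by the pomeron momentum fraction $x_p$. We obtain it to all orders in multiple scattering from the proton helicity-flip amplitude, fix its sign at small momentum transfer, and show that it is nonzero already for two-gluon exchange. At finite $x_p$ we calculate the leading-order, leading-twist asymmetry for heavy quarks with all eight generalized gluon distributions.

Exclusive two-jet production, $lp\to l+p+Q\bar Q$, has been measured at HERA [1], and the Electron-Ion Collider will allow its study with both beams polarized. Goloskokov [2] proposed the longitudinal double spin asymmetry $A_{ll}$ of this reaction as a test of the spin structure of pomeron couplings. With a model quark-pomeron vertex he obtained an asymmetry that vanishes at $x_p=0$.

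The later QCD calculations [3, 4, 5] share this suppression. In them $A_{ll}$ involves an exchange related to parton helicity or orbital momentum, which costs a power of energy. In the small-$x$ treatment [5] the final proton keeps the helicity of the initial one.

The amplitude has also been expressed through generalized parton distributions (GPDs) [6, 7, 8]. The calculation [8] includes the quark mass and the helicity GPDs, but it is made for unpolarized beams and omits the four gluon transversity GPDs. Transverse momentum dependent distributions of an unpolarized proton were considered in [9].

However, the proton helicity can flip without the loss of a power of energy. The corresponding exchanges are the spin-dependent odderon and pomeron [10, 11, 12, 13]. It is also known from elastic $pp$ scattering that Regge cuts escape the spin selection rules of single poles [14]. Soft reggeon contributions to $A_{ll}$ were estimated with phenomenological vertices in [15] and found to be very small. To our knowledge, the contribution of the QCD helicity-flip amplitudes to $A_{ll}$ at $x_p\to0$ has not been calculated.

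In this letter we first calculate it in terms of Wilson lines, with the result (9), and evaluate it in an explicit model, Eq. (15). We then obtain the leading-twist asymmetry at finite $x_p$, Eqs. (23) and (24). The two calculations are independent and agree where both apply. Throughout, we keep the $Q\bar Q$ state of the photon and gluon exchange with the proton.

Let the proton $p$, of mass $M$, move along axis 3 and the photon $q$ move against it. The quarks have mass $m$, transverse momenta $\mathbf k_{1,2}$, and fractions $z$ and $\bar z=1-z$ of $q^-$. The transverse momentum $\boldsymbol\Delta$ of the final proton $p'$ defines axis 1, and $\phi$ is the azimuth of $\mathbf k=(\mathbf k_1-\mathbf k_2)/2$. With $p_l$ the lepton momentum and $k=|\mathbf k|$, we use

$$Q^2=-q^2,\quad t=(p-p')^2,\quad y=1-\bar y=\frac{pq}{pp_l},\quad x_p=\frac{q(p-p')}{qp},$$
$$\mu^2=m^2+z\bar zQ^2,\qquad D=k^2+\mu^2,\qquad w=k^2/D. \tag{1}$$

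The asymmetry compares antiparallel and parallel beam spins, each averaged over the reversal of both spins. After integration over the lepton azimuth, and without target mass corrections,

$$A_{ll}=\frac{y(2-y)(\sigma_--\sigma_+)}{(1+\bar y^2)(\sigma_-+\sigma_+)+4\bar y\,\sigma_L}. \tag{2}$$

Here the initial proton has helicity $+1/2$, and $\sigma_\lambda$ refers to a photon with $J_3=\lambda=\pm1$. Thus $\sigma_+=\sigma_{3/2}$ and $\sigma_-=\sigma_{1/2}$. By parity, reversing both spins is equivalent to $\phi\to-\phi$, so only the parts of the cross sections even in $\phi$ enter (2).

For a pair with transverse momenta $\pm\mathbf k$ and spin projections $h/2$, $\bar h/2$, the light-cone photon vertices are [16], up to constant phases,

$$\sqrt{z\bar z}\;\bar u\,(\gamma e_\lambda)\,v=\sqrt2\left[(z\delta_{h\lambda}-\bar z\delta_{h,-\lambda})\,\delta_{h,-\bar h}\,k_\lambda+m\,\delta_{h\lambda}\delta_{\bar h\lambda}\right],$$
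$$\sqrt{z\bar z}\;\bar u\,(\gamma e_L)\,v=2z\bar zQ\,\delta_{h,-\bar h}. \tag{3}$$

For any transverse vector we write $k_\lambda=k^1+i\lambda k^2$. In both calculations below the gluon field conserves $h$ and $\bar h$. It turns the structures $1$ and $\mathbf k$ in (3) into a scalar amplitude $S$ and a vector amplitude $\mathbf V$, which we normalize by

$$\frac{d\sigma_\lambda}{dz\,d^2k\,dt}=C\sum_{\Lambda'}\left[(z^2+\bar z^2)|V_\lambda|^2+m^2|S|^2\right],\qquad \frac{d\sigma_L}{dz\,d^2k\,dt}=4Cz^2\bar z^2Q^2\sum_{\Lambda'}|S|^2. \tag{4}$$

Here $C=N_c\alpha e_Q^2/8\pi^3$ and $\Lambda'$ is the helicity of the final proton.

Let us begin with the eikonal limit, $x_p\to0$ at fixed $Q^2$, $z$, $k$ and $t=-\Delta^2$. A pair of size $\mathbf r$ scatters with the amplitude

$$N_{\Lambda'\Lambda}(\mathbf r,\mathbf b)=\langle\Lambda'|\,1-\tfrac1{N_c}{\rm tr}\,W(\mathbf b+\tfrac{\mathbf r}2)W^\dagger(\mathbf b-\tfrac{\mathbf r}2)\,|\Lambda\rangle,$$

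where $W$ is a Wilson line and the proton is localized at the origin. With $N(\mathbf r,\boldsymbol\Delta)=\int d^2b\,e^{i\boldsymbol\Delta\mathbf b}N(\mathbf r,\mathbf b)$, the standard dipole formula [17] is

$$(S,\mathbf V)=\int\frac{d^2r}{2\pi}\,e^{-i\mathbf{kr}}\left(K_0(\mu r),\ \frac{i\mathbf r}{r}\,\mu K_1(\mu r)\right)N_{\Lambda'+}(\mathbf r,\boldsymbol\Delta). \tag{5}$$

We take $\mu>0$ and assume that $\int d^2b\,|N|$ vanishes at least linearly at $r\to0$ and grows at most as a power at large $r$. Then $\mathbf V$ is square integrable over $\mathbf k$.

The vector amplitude in (5) is a gradient:

$$\mathbf V=-\nabla_{\mathbf k}f,\qquad f=\int\frac{d^2r}{2\pi}\,e^{-i\mathbf{kr}}\,\frac{\mu K_1(\mu r)}{r}\,N_{\Lambda'+}. \tag{6}$$

Expanding $N_{\Lambda'+}=\sum_nN_n(r)e^{in\phi_r}$ and $f=\sum_nf_n(k)e^{in\phi}$, we have

$$f_n(k)=(-i)^n\int_0^\infty dr\,\mu K_1(\mu r)J_n(kr)N_n(r),\qquad V_\lambda=-\sum_ne^{i(n+\lambda)\phi}\left(f_n'-\frac{\lambda n}{k}f_n\right). \tag{7}$$

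The terms with $S$ cancel in $\sigma_+-\sigma_-$, and the rest is a total derivative:

$$\int\frac{d\phi}{2\pi}\left(|V_+|^2-|V_-|^2\right)=-\frac2k\sum_nn\,\frac{d|f_n|^2}{dk}. \tag{8}$$

The amplitude without proton helicity flip does not contribute to (8). This follows from the $PT$ argument of [18]. The transformation $PT$ reverses the helicity and takes $W(\mathbf x)$ to $W^\dagger(-\mathbf x)$. Since it is antiunitary, it gives $N_{++}(\mathbf r,\mathbf b)=N_{--}(-\mathbf r,-\mathbf b)$. A rotation by $\pi$ removes the minus signs in the arguments. Reflection in the $(1,3)$ plane then turns $N_{--}$ back into $N_{++}$ with reflected arguments. Hence $N_{++}(\mathbf r,\boldsymbol\Delta)$ is even in $\phi_r$, and its harmonics $n$ and $-n$ cancel in (8).

No such cancellation holds for $N_{-+}$. From now on $N_n$ and $f_n$ refer to this amplitude. We integrate (8) over $k>k_0$ term by term, which is allowed because $\mathbf V$ is square integrable. Each $f_n$ vanishes at infinity by the Riemann-Lebesgue lemma, and we find

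$$\boxed{\ \frac{d(\sigma_{3/2}-\sigma_{1/2})}{dz\,dt}\bigg|_{k>k_0}=\frac{N_c\alpha e_Q^2}{2\pi^2}\,(z^2+\bar z^2)\sum_{n}n\,|f_n(k_0)|^2.\ } \tag{9}$$

This expression contains no factor of $x_p$. It involves no expansion in $r$, in $t$, or in the number of exchanged gluons. It has three consequences.

First, $f_n(0)=0$ for $n\ne0$. The spin difference integrated over all $\mathbf k$ therefore vanishes at every $z$ and $t$.

Second, a common rotation of $\mathbf r$ and $\mathbf b$ by an angle $\theta$ multiplies $N_{-+}$ by $e^{i\theta}$. At $\Delta=0$ only $n=1$ survives, and the sum in (9) equals $|f_1(k_0)|^2\ge0$. The function $N_1$ is the spin-dependent odderon, which determines the dipole gluon Sivers function [10, 11] and is nonzero in model calculations [19]. Now $f_1$ is analytic in $k$, and the Hankel transform (7) is invertible. So at $t=0$ the asymmetry can vanish on an interval of $k_0$ only if this odderon vanishes identically.

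Third, the sign persists at small $t$ if $\int d^2b\,b^2|N|$ obeys the same bounds as $\int d^2b\,|N|$. By the rotation rule, the first two terms of $e^{i\boldsymbol\Delta\mathbf b}=1+i\boldsymbol\Delta\mathbf b+O(\Delta^2b^2)$ produce only $n=0,1,2$. The remainder contributes $O(\Delta^2)$ to $\partial_\phi f$. Parseval's identity then gives

$$\sum_nn|f_n|^2=|f_1|^2+2|f_2|^2+O(t^2),\qquad f_2=O(\sqrt{|t|}). \tag{10}$$

The harmonic $n=2$ is even under the interchange of the quark and the antiquark, so it belongs to the pomeron.

Let us show that the simplest pomeron, the two-gluon exchange [20], already gives $f_2\ne0$. For a target colour dipole of size $\mathbf R$ centred at $\mathbf c$,

$$N=\kappa\,e^{i\boldsymbol\Delta\mathbf c}\int\frac{d^2l}{2\pi}\,\frac{\left[\cos\frac{\boldsymbol\Delta\mathbf r}2-\cos\mathbf{lr}\right]\left[\cos\frac{\boldsymbol\Delta\mathbf R}2-\cos\mathbf{lR}\right]}{(\mathbf l+\boldsymbol\Delta/2)^2\,(\mathbf l-\boldsymbol\Delta/2)^2},\qquad\kappa=\frac{8\pi\alpha_s^2C_F}{N_c}. \tag{11}$$

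The integral is even in $\boldsymbol\Delta$, and its Fourier transform decreases as $b^{-4}$. Up to $O(\Delta^2\ln\Delta)$ it therefore equals its forward value $g_0+2g_2\cos2(\phi_r-\phi_R)+\dots$, where the dots are higher even harmonics and

$$g_0=\int_0^\infty\frac{dl}{l^3}[1-J_0(lr)][1-J_0(lR)],\qquad g_2=\int_0^\infty\frac{dl}{l^3}J_2(lr)J_2(lR). \tag{12}$$

We take a proton made of a quark with momentum fraction $\zeta$ and a scalar diquark, so that $\mathbf c=(\frac12-\zeta)\mathbf R$. Its light-cone wave functions have the spin structure [21]

$$\Psi^+_+=\Psi^-_-=\psi_0,\qquad\Psi^\pm_\mp=\pm i\psi_1e^{\pm i\phi_R},$$

where the upper index is the proton helicity and the lower one is the quark helicity. The functions $\psi_{0,1}(\zeta,R)$ are real, decrease rapidly with $R$, and obey $\int d\zeta\,d^2R\,(\psi_0^2+\psi_1^2)=1$. The weights with which (11) enters $N_{++}$ and $N_{-+}$ are $\psi_0^2+\psi_1^2$ and $2i\psi_0\psi_1e^{i\phi_R}$. To first order in $\Delta$,

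$$N_{++}=\kappa\int d\zeta\,d^2R\,(\psi_0^2+\psi_1^2)\,g_0,$$
$$N_{-+}=-\kappa\Delta\int d\zeta\,d^2R\,(\tfrac12-\zeta)R\,\psi_0\psi_1\left(g_0+g_2e^{2i\phi_r}\right). \tag{13}$$

Define the length

$$b_S=\int d\zeta\,d^2R\,(\tfrac12-\zeta)R\,\psi_0\psi_1 .$$

Its magnitude is the mean displacement of $\mathbf c$ in a transversely polarized proton. It is nonzero, for example, when $\psi_0\psi_1$ is positive and supported at $\zeta<1/2$. At small $r$ we have $g_2\to r^2/16$ and $N_2\to-\kappa\Delta b_Sr^2/16$. Thus $b_S\neq0$ implies that $f_2$ does not vanish identically, whatever $m$ and $Q^2$ are.

The result is especially simple for light quarks and almost real photons. At $\mu\to0$, $S$ grows only logarithmically and drops out of (4). The contribution of a harmonic $N_n$ to $V_\lambda$ becomes $i(-i)^{n+\lambda}e^{i(n+\lambda)\phi}\int dr\,J_{n+\lambda}(kr)N_n$. We use $\int_0^\infty dr\,J_{n+1}(ar)J_n(br)=\theta(a-b)\,b^n/a^{n+1}$ and then take $kR\gg1$:

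$$\int_0^\infty dr\,J_1(kr)\,g_0=\frac1k\int_k^\infty\frac{dl}{l^3}[1-J_0(lR)]\simeq\frac1{2k^3},$$
$$\int_0^\infty dr\,J_3(kr)\,g_2=\frac1{k^3}\int_0^k\frac{dl}{l}J_2(lR)\simeq\frac1{2k^3},$$
$$\int_0^\infty dr\,J_1(kr)\,g_2=k\int_k^\infty\frac{dl}{l^5}J_2(lR)=o(k^{-3}). \tag{14}$$

In units of $\kappa/2k^3$, the nonflip amplitudes have $|V_\pm|=1$. The flip amplitudes have $|V_+|=\Delta|b_S|\,|1-e^{2i\phi}|$ and $|V_-|=\Delta|b_S|$. To lowest order in $t$,

$$A_{ll}=-\frac{y(2-y)}{1+\bar y^2}\,\frac{|t|\,b_S^2}{2}\,(1-2\cos2\phi). \tag{15}$$

This asymmetry is independent of the energy, of $\alpha_s$, and of the jet momentum. The model proves that the effect exists, but it is too crude to predict its size for a real proton.

We now turn to finite $x_p$ and to the leading twist, $D\gg|t|,\Lambda_{QCD}^2$. We use collinear factorization at lowest order in $\alpha_s$, as in [6, 8]. Put $P=(p+p')/2$ and $\xi=(p-p')^+/2P^+$, so that

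$$x_p=\frac{2\xi}{1+\xi}=\frac{D}{2z\bar z\,pq}.$$

In the gauge $A^+=0$ the coupling of two gluons to the proton is

$$F^{ij}=\frac1{P^+}\int\frac{d\eta^-}{2\pi}e^{ixP^+\eta^-}\langle p',\Lambda'|G^{+j}(-\tfrac{\eta^-}2)\,G^{+i}(\tfrac{\eta^-}2)|p,+\rangle$$
$$=\tfrac12\delta^{ij}F-\tfrac i2\epsilon^{ij}\tilde F+T_+e_+^ie_+^j+T_-e_-^ie_-^j, \tag{16}$$

where $e_\pm=(1,\pm i)/\sqrt2$ and $\epsilon^{12}=1$. The terms $T_\pm$ transfer $J_3=\pm2$ to the pair. The function $\tilde F$ is odd in $x$, and the others are even.

Equations (20), (21) and (32) of [22] express these functions through the eight gluon GPDs. With $\rho=\sqrt{t_0-t}/2M$ and $t_0=-4M^2\xi^2/(1-\xi^2)$, they read

| | $\Lambda'=+$ | $\Lambda'=-$ |
|---|---|---|
| $F$ | $\sqrt{1-\xi^2}\,\big(H-\frac{\xi^2}{1-\xi^2}E\big)$ | $\rho E$ |
| $\tilde F$ | $\sqrt{1-\xi^2}\,\big(\tilde H-\frac{\xi^2}{1-\xi^2}\tilde E\big)$ | $\rho\,\xi\tilde E$ |
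| $T_+$ | $-\sqrt{1-\xi^2}\,\rho^2\big[\tilde H_T+\frac{1+\xi}2(E_T-\tilde E_T)\big]$ | $(1-\xi^2)\rho\,\big[H_T+\rho^2\tilde H_T+\frac{\xi(\tilde E_T-\xi E_T)}{1-\xi^2}\big]$ |
| $T_-$ | $-\sqrt{1-\xi^2}\,\rho^2\big[\tilde H_T+\frac{1-\xi}2(E_T+\tilde E_T)\big]$ | $(1-\xi^2)\rho^3\tilde H_T$ |

In the forward limit $H=xg(x)$ and $\tilde H=x\Delta g(x)$.

The two gluons form a colour singlet. The three-gluon vertex therefore drops out, and the six remaining diagrams have the common colour factor $1/2N_c$. In the hard part both gluons are collinear to $P$. The sum of the diagrams is then the second-order term for pair creation in an abelian plane wave $\mathbf a(x^-)$, where $\mathbf a$ includes the coupling constant.

The Dirac equation in such a wave is solved exactly [23]. The solution is a phase times the free light-cone spinor with unchanged helicity and transverse momentum $\pm(\mathbf k-\mathbf a)$. The total phase at the photon vertex advances in $x^-$ at the rate $[(\mathbf k-\mathbf a)^2+\mu^2]/2z\bar zq^-$, which equals $2\xi P^+$ at $\mathbf a=0$. We put $\tau=2\xi P^+x^-$ and fix the residual gauge by $\mathbf a(+\infty)=0$. The structures $1$ and $\mathbf k$ in (3) are then replaced by the part of

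$$(s,\mathbf v)=\langle p'|\,\big(1,\ \mathbf k-\mathbf a(0)\big)\exp\Big[\frac iD\int_0^\infty d\tau\,(2\mathbf{ka}-\mathbf a^2)\Big]\,|p\rangle \tag{17}$$

that is of second order in $\mathbf a$.

The amplitude $\mathcal M$ is $ee_Q$ times the resulting vertex, and the cross section is $d\sigma=\sum|\mathcal M|^2dz\,d^2k\,dt/[256\pi^4z\bar z(2pq)^2]$. This gives (4) with

$$(S,\mathbf V)=-\frac{i\xi}{(1+\xi)D}\,(s,\mathbf v), \tag{18}$$

where the phase is chosen to match (5).

Let $u=(\xi+x)/2\xi$ and $\bar u=1-u$. From $G^{+i}=\partial^+A^i$ and (16) we get, including the colour factor,

$$\langle p'|a^i(\tau_1)a^j(\tau_2)|p\rangle=-\frac{\pi\alpha_s}{N_c\xi}\int du\,\frac{F^{ij}}{u\bar u}\,e^{-iu\tau_1-i\bar u\tau_2}. \tag{19}$$

The integral covers $|x|<1$. The boundary condition requires $u\to u-i0$ and $\bar u\to\bar u-i0$ in all denominators. Expanding (17) and using $\int_0^\infty d\tau\,e^{-iu\tau}=-i/u$, we obtain

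$$s=-\frac{\pi\alpha_s}{N_c\xi D}\int\frac{du}{u\bar u}\left[\frac{2k^ik^jF^{ij}}{D\,u\bar u}-F^{ii}\right],\qquad v^i=k^is+\frac{2\pi\alpha_s}{N_c\xi D}\int du\,\frac{F^{ij}k^j}{u\bar u^2}. \tag{20}$$

We write $2/\bar u=(1+u-\bar u)/u\bar u$ and use the symmetry in $x$. Only the following integrals remain:

$$\mathcal F_n=\int\frac{du\,F}{(u\bar u)^n}\ \ (n=1,2),\qquad\tilde{\mathcal F}=\int\frac{du\,(u-\bar u)\tilde F}{(u\bar u)^2},\qquad\mathcal T_\pm=\int\frac{du\,T_\pm}{(u\bar u)^2}. \tag{21}$$

As in [6, 8], the GPDs are taken to be smooth enough at $x=\pm\xi$ for the double poles to be integrable. The contractions needed in (20) are

$$F^{ii}=F,\qquad 2k^ik^jF^{ij}=k^2\left(F+T_+e^{2i\phi}+T_-e^{-2i\phi}\right),$$
$$2(F^{1j}+i\lambda F^{2j})k^j=k_\lambda\left(F-\lambda\tilde F+2T_{-\lambda}e^{-2i\lambda\phi}\right).$$

The full gluon-exchange amplitude is therefore

$$S=B\,(X+Z),\qquad V_\lambda=B\,k_\lambda(X+\lambda Y),\qquad B=\frac{i\pi\alpha_s}{2N_c(1+\xi)D^2},$$
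$$Z=\mathcal F_2+\mathcal T_+e^{2i\phi}+\mathcal T_-e^{-2i\phi},\qquad X=(2w-1)Z-2\mathcal F_1,$$
$$Y=\tilde{\mathcal F}+\mathcal T_+e^{2i\phi}-\mathcal T_-e^{-2i\phi}. \tag{22}$$

Substitution into (4) and (2) gives

$$A_{ll}=-\frac{2y(2-y)(z^2+\bar z^2)\,k^2\sum{\rm Re}\,X^*Y}{(1+\bar y^2)(z^2+\bar z^2)\,k^2\sum\left(|X|^2+|Y|^2\right)+L\sum|X+Z|^2}, \tag{23}$$

where $L=(1+\bar y^2)m^2+8\bar yz^2\bar z^2Q^2$. The sums run over $\Lambda'$, and only their $\phi$-even parts are kept. With $X_0=(2w-1)\mathcal F_2-2\mathcal F_1$, the even part in the numerator is

$${\rm Re}\,X^*Y={\rm Re}\,X_0^*\tilde{\mathcal F}+(2w-1)\left(|\mathcal T_+|^2-|\mathcal T_-|^2\right)$$
$$+\cos2\phi\ {\rm Re}\left[X_0^*(\mathcal T_+-\mathcal T_-)+(2w-1)\tilde{\mathcal F}^*(\mathcal T_++\mathcal T_-)\right]. \tag{24}$$

The first term is the familiar interference with the gluon helicity distribution. The others come from gluon transversity, at the same order in $\alpha_s$ and the same twist. For heavy quarks that are absent from the proton, (23) is the complete strong-interaction result at this order. For light quarks at finite $x_p$, quark exchange [6, 8] must be added.

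The amplitude (22) can be checked in three ways. At $T_\pm=0$ it reproduces the integrals in Eqs. (24) and (26) of [8]: $X+Z=4\xi I_{gu1}$, $X=2\xi I_{gu2}$, and $Y\propto I_{gh}$.

Next, at $m=Q=0$ and $T_\pm=0$ we get $X+\lambda Y=2\int du\,(F+\lambda\tilde F)/\bar u^2$. The imaginary part then involves only an incoming gluon with $J_3=\lambda$. This is required, since the massless $\gamma g\to q\bar q$ amplitude vanishes for total $J_3=0$. It confirms the sign and normalization of $\tilde{\mathcal F}$.

Finally, take a pomeron of unit intercept, as in [2], for which $F$ and $T_\pm$ are constant at $|x|,\xi\ll1$. Then $\mathcal F_1=2\pi iF$, $\mathcal F_2=4\pi iF$ and $\mathcal T_\pm=4\pi iT_\pm$. The corresponding amplitude for a small dipole is (cf. [13, 24])

$$N=\frac{\pi^2\alpha_s}{N_c}\,r^ir^jF^{ij}=\frac{\pi^2\alpha_s}{2N_c}\left(F\,r_+r_-+T_+r_+^2+T_-r_-^2\right).$$

In (5) the factors $r_\pm$ act as $2i\,\partial/\partial k_\mp$ on $(1,\mathbf k)/D$, where $D=k_+k_-+\mu^2$. In units of $4\pi^2\alpha_s/N_cD^2$, both (5) and (22) then give

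$$S=(\tfrac12-w)F-w\left(T_+e^{2i\phi}+T_-e^{-2i\phi}\right),$$
$$V_\lambda=k_\lambda\left[(1-w)\left(F+T_{-\lambda}e^{-2i\lambda\phi}\right)-w\,T_\lambda e^{2i\lambda\phi}\right]. \tag{25}$$

For this pomeron the asymmetry takes a simple form at small $x_p$ and small $t$, with $w<1$ fixed. Here $X_0=-8\pi i(1-w)F$ is imaginary, and integration by parts gives ${\rm Im}\,\tilde{\mathcal F}=-4\pi\xi\,\partial_x\tilde F|_{x=\xi}$. The distribution $\tilde E_T$ drops out because it is odd in $\xi$ [22]. To first order in $\tilde H/H$ and in $t$, neglecting their product,

$$A_{ll}=-\mathcal K\left[2(1-w)\frac{\xi\,\partial_x\tilde H|_{x=\xi}}{H}+\frac{|t|}{4M^2}\,\frac{(2w-1)H_T^2-2(1-w)EH_T\cos2\phi}{H^2}\right], \tag{26}$$

$$\mathcal K=\frac{2y(2-y)(z^2+\bar z^2)k^2}{4(1+\bar y^2)(z^2+\bar z^2)k^2(1-w)^2+L(2w-1)^2}>0 .$$

The first term of (26) is of order $x_p$ when $\tilde H\sim x$, like the asymmetry of [2]. The second term remains at $x_p=0$, and its $\phi$ average is the leading-twist form of the $f_2$ term in (10).

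The asymmetry thus has the following properties.

- It contains a part with no explicit power of $x_p$. This part is quadratic in the proton helicity-flip amplitude.

- The corresponding spin difference integrates to zero over $\mathbf k$, so the jet transverse momentum must be measured or cut.

- Above any cut $k_0$, this part of $A_{ll}$ is negative or zero at $t=0$. The same holds at small $t$ up to $O(t^2)$.

- At $t=0$ it measures the square of the spin-dependent odderon amplitude $f_1$. This needs neither a transversely polarized proton nor a distinction between the quark and antiquark jets.

- At leading twist the $\phi$-averaged transversity term is proportional to $k^2-m^2-z\bar zQ^2$. The position of this zero does not depend on $x_p$, $t$, or the form of the GPDs.

The size of the new terms is not determined here, because $N_1$ and $H_T$ have not been measured, and it may be small. Small-$x$ evolution acts differently on the flip and nonflip amplitudes, so their ratio can still decrease with energy. We have not included gluon radiation into the final state, photon exchange with the proton, or the $pp$ reaction also considered in [2].

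In summary, we have obtained $A_{ll}$ for diffractive $Q\bar Q$ leptoproduction to all twists in the eikonal limit, and with all leading-twist gluon distributions at finite $x_p$. The suppression by $x_p$ found in earlier calculations is a property of the proton nonflip amplitude. The flip amplitude gives the unsuppressed term (9). It probes the spin-dependent odderon and gluon transversity, and it is a background to the extraction of gluon helicity from this asymmetry at small $x_p$.
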